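\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Qs}{\mathcal{Q}}

\begin{document}
\title{Elementary contractions of non-projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a complete non-projective $\QQ$-factorial klt variety of Picard
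number $2$ has an elementary contraction. This fails in Picard number $3$, for
a smooth fivefold and for a fourfold with ordinary double points. These results
answer two of the three parts of a question of Fujino and Sato, and reduce the
remaining one to the case of threefolds.
\end{abstract}

We work over $\CC$, and varieties are integral separated schemes of finite type.
A \emph{contraction} is a morphism $f:X\to X'$ of complete normal varieties with
$f_*\OO_X=\OO_{X'}$. It is \emph{elementary} if the numerical classes of the
curves it contracts span a line, that is, if $\rho(X/X')=1$. We establish the
following two results.

\begin{thm}\label{two}
Let $X$ be a complete non-projective $\QQ$-factorial variety with klt
singularities. If $\rho(X)\leq 2$, then $X$ has a small elementary contraction.
\end{thm}

\begin{thm}\label{three}
There exist a complete non-projective variety $X$ with $\rho(X)=3$ and a
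contraction $X\to\PP^1$ with $\rho(X/\PP^1)=2$, such that every morphism from
$X$ to a variety is either finite or factors through $X\to\PP^1$. In particular,
$X$ has no elementary contraction. One may take for $X$ a smooth fivefold, or a
fourfold whose only singularities are ordinary double points.
\end{thm}

Such a fourfold is terminal, and it is locally factorial by \cite{SGA2} XI
Corollaire 3.14. For an example of a variety as in Theorem \ref{two}, take a
projective small resolution of a general quintic threefold containing a plane,
and flop only one of the exceptional curves.

By the cone and contraction theorems, a projective klt variety whose canonical
class is not nef has an elementary contraction. A complete non-projective
$\QQ$-factorial klt variety always contains rational curves (Villalobos-Paz
\cite{VP}), so one could hope to contract some of them. Fujino and Sato
\cite{FS} showed that this cannot always be done in an elementary way: from a
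triangulation without flips due to Santos, they obtained a complete
$\QQ$-factorial toric variety of dimension $7$ and Picard number $318$ with no
elementary contraction. They then asked (\cite{FS} Question 1.7), for
non-projective $\QQ$-factorial klt varieties with this property, what the
smallest Picard number is, what the smallest dimension is, and whether there are
smooth ones.

A complete $\QQ$-factorial surface is projective, because the push-forward of an
ample divisor from a projective resolution satisfies the Nakai--Moishezon
criterion. Our theorems therefore give:

\begin{cor}\label{answer}
Consider the complete non-projective $\QQ$-factorial klt varieties that have no
elementary contraction. Their smallest Picard number is $3$, and it is attained
by a smooth variety. Their smallest dimension is $3$ or $4$.
\end{cor}

We do not know whether there is such a threefold. As in the question of Fujino
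and Sato, the target of a contraction is a variety: Theorem \ref{three} makes no
claim about morphisms to algebraic spaces.

\vspace{1em}

Here is the reason for the change between Picard numbers $2$ and $3$. In both
cases, projectivity fails because of two disjoint closed subsets $Z$ and $Z'$
that impose incompatible conditions on an ample divisor. The natural candidate
for a contraction is given by a divisor at the boundary of the condition imposed
by $Z$. This divisor is nef on $Z$, but it need not be semi-ample. It does give
a contraction if there is a boundary $\Delta$, klt along $Z$, such that
$K_X+\Delta$ has the right sign. When $\rho(X)=2$, either $\Delta=0$ works for
one of $Z$ and $Z'$, or $-K_X$ is big. In the second case, the connectedness
argument of Koll\'ar and Shokurov (see \cite{KM} Theorem 5.48) prevents a
general anticanonical $\QQ$-divisor from being too singular along both. When
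$\rho(X)=3$, we can place $Z$ and $Z'$ in different fibers of a morphism to a
curve, and this argument no longer relates them.

Our main tool for Theorem \ref{two} is that ampleness on an open subset of a
complete variety depends only on the class of the divisor. This technique comes
from the work of W\l odarczyk (\cite{Wlo} Lemma 1) and Benoist (\cite{Benoist}
Proposition 7) on maximal quasi-projective open subsets; we prove below the
variant that we need. The contraction itself is provided by a theorem of Ambro
and Fujino.

\vspace{1em}

We start with Theorem \ref{two}. Points are closed points, and $N^1(X)$ is the
real vector space of numerical classes of Cartier divisors. We say that a
$\QQ$-divisor $D$ on $X$ is \emph{ample at $x$} if, for some $m>0$, there is a
Cartier divisor $G\in|mD|$ such that $X\setminus G$ is an affine neighborhood of
$x$. The points at which $D$ is ample form an open subset, and the restriction
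of $D$ to this open subset is ample.

By a \emph{projective model} of $X$, we mean a birational morphism $\pi:Y\to X$
with $Y$ normal and projective. If $X$ is complete and normal and $V\subset X$
is a quasi-projective open subset, there is a projective model that is an
isomorphism over $V$ (\cite{RG} I Corollaire 5.7.14). We then identify $V$ with
its inverse image.

\begin{lemme}\label{cones}
Let $X$ be a complete normal $\QQ$-factorial variety of positive dimension.
\begin{enumerate}[(i)]
\item If a projective model $\pi:Y\to X$ is an isomorphism over $V$, and if $A$
is an ample $\QQ$-divisor on $Y$, then $\pi_*A$ is ample at every point of $V$.
\item For $x\in X$, there is a nonempty open convex cone $A_x\subset N^1(X)$
such that a $\QQ$-divisor is ample at $x$ if and only if its class lies in $A_x$.
It contains the class of a divisor that is ample outside a closed subset of
codimension $\geq2$.
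\item The cones $A_x$ do not contain $0$, and they lie in a common closed convex
cone that contains no line.
\end{enumerate}
\end{lemme}

\begin{proof}[$\mathbf{Proof}$]~
(i) Let $x\in V$. For $m$ large and divisible, some $G\in|mA|$ contains
$Y\setminus V$ and avoids $x$. Then $Y\setminus G$ is an affine open subset of
$V$. Its complement in $X$ has pure codimension $1$, hence is the support of
$\pi_*G$.

(ii) Fix a projective model $\pi$ that is an isomorphism over a neighborhood of
$x$, and let $V$ be the largest open subset over which it is an isomorphism.
Define $A_x$ to be the set of classes $\alpha$ such that $x$ is not in the
augmented base locus $\mathbf{B}_+(\pi^*\alpha)$. It is an open convex cone by
\cite{ELMNP} \S1.

If the class of $D$ lies in $A_x$, we may write $m\pi^*D\sim G_1+G_2$, where
$G_1$ and $G_2$ are effective Cartier divisors avoiding $x$, and $G_1$ is ample
and contains $Y\setminus V$. Since $\pi_*\OO_Y=\OO_X$, we have $G_1+G_2=\pi^*G$
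for some $G\in|mD|$. The open subset $X\setminus G=Y\setminus(G_1+G_2)$ is
affine, so $D$ is ample at $x$.

Conversely, let $G\in|mD|$ be such that $X\setminus G$ is an affine neighborhood
of $x$. Passing to a principal open subset and increasing $m$, we may assume
that $X\setminus G\subset V$. Let $A$ be an ample divisor on $Y$. On the affine
variety $Y\setminus\pi^*G$, the sheaf $\OO_Y(-A)$ has a section that is nonzero
at $x$. It extends to a section of $\OO_Y(k\pi^*G-A)$ for $k\gg0$, so that
$x\notin\mathbf{B}_+(\pi^*D)$. The last assertion follows from (i), because
$X\setminus V$ has codimension $\geq2$.

(iii) We have $\mathbf{B}_+(0)=Y$, so $0\notin A_x$. The rational points of
$A_x$ are effective classes. Hence, for any fixed projective model $Y$, all the
$A_x$ lie in the inverse image of the pseudoeffective cone of $Y$. This cone
contains no line, and $N^1(X)\to N^1(Y)$ is injective.
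\end{proof}

Now let $X$ be as in Theorem \ref{two}. By Lemma \ref{cones}, $\rho(X)\neq0$. If
$\rho(X)$ were $1$, all the $A_x$ would be the same half-line and $X$ would be
projective. So $\rho(X)=2$.

By Lemma \ref{cones} (iii), there are $\QQ$-divisors $D_0$ and $D_\infty$ such
that every element of every $A_x$ is a positive multiple of
$D_t=D_0+tD_\infty$, for some $t$ in a fixed bounded interval. The cone $A_x$
corresponds to a nonempty open interval $(a(x),b(x))$. Put
$$Z_t=\{x\in X\mid a(x)\geq t\},\qquad Z'_t=\{x\in X\mid b(x)\leq t\}.$$
These subsets are disjoint. They are closed: for instance, $X\setminus Z_t$ is
the union, over rational $s<t$, of the open sets where $D_s$ is ample. For
$t\in\QQ$, the divisor $D_t$ is ample exactly outside $Z_t\cup Z'_t$.

Let $\tau=\sup_x a(x)$ and $\tau'=\inf_x b(x)$. We have $\tau'\leq\tau$, since
otherwise some $D_t$ would be ample. As $X$ is noetherian, there is
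$\varepsilon>0$ such that
\begin{equation}\label{stable}
Z_t=Z_\tau\ \text{ for }\ \tau-\varepsilon<t\leq\tau,\qquad
Z'_t=Z'_\tau\ \text{ for }\ \tau\leq t<\tau+\varepsilon.
\end{equation}
In particular, $Z=Z_\tau$ is nonempty. For the same reason, $Z'=Z'_{\tau'}$ is
nonempty. Define linear forms $\lambda$ and $\lambda'$ on $N^1(X)$ by
$\lambda(D_t)=t-\tau$ and $\lambda'(D_t)=\tau'-t$. Changing $D_\infty$ into
$-D_\infty$ exchanges $(Z,\lambda)$ and $(Z',\lambda')$, so the next statement
applies to both.

\begin{prop}\label{local}
Suppose that there is an effective $\QQ$-divisor $\Delta$ such that $(X,\Delta)$
is klt in a neighborhood of $Z$ and $\lambda(K_X+\Delta)\leq0$. Then $X$ has a
small elementary contraction.
\end{prop}

Granting this, it only remains to find $\Delta$.

\begin{proof}[$\mathbf{Proof\ of\ Theorem\ \ref{two}}$]~
If $\lambda(K_X)\leq0$ or $\lambda'(K_X)\leq0$, we apply Proposition \ref{local}
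with $\Delta=0$. Otherwise, write $-K_X\equiv cD_0+c'D_\infty$. Then
$c\tau'<c'<c\tau$. As $\tau'\leq\tau$, this forces $c>0$, and
$-K_X\equiv cD_s$ for a rational number $s\in(\tau',\tau)$.

The closed subsets $Z_s\supset Z$ and $Z'_s\supset Z'$ are nonempty and
disjoint, so they do not cover $X$. By Lemma \ref{cones} (ii), $-K_X$ is ample
outside of them. Choose $m\geq2$ such that $mK_X$ is Cartier, and such that
$|-mK_X|$ has its base locus in $Z_s\cup Z'_s$ and defines a generically finite
map. Let $\pi:Y\to X$ be a log resolution of this linear system, with $Y$
projective. Write $\pi^*|-mK_X|=|M|+G$, where $G$ is the fixed part and $M$ is a
general member of the moving part, which is free and big. Set
$\Delta=\frac1m\pi_*(M+G)$, and define $B$ by
$$K_Y+B+\tfrac1mM=\pi^*(K_X+\Delta)\sim_\QQ0.$$
Write $\lfloor B\rfloor=S-E$, with $S$ and $E$ effective and without common
components. The divisor $E$ is exceptional, and $\pi(S)$ is the locus where
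$(X,\Delta)$ is not klt. Since $X$ is klt, every component of $S$ is a component
of $G$. Thus $\pi(S)\subset Z_s\cup Z'_s$.

We have $E-S\sim_\QQ K_Y+\{B\}+\frac1mM$, so $H^1(Y,\OO_Y(E-S))=0$ by the
Kawamata--Viehweg vanishing theorem. Consequently, the restriction map
$$\CC=H^0(Y,\OO_Y(E))\to H^0(S,\OO_S(E))$$
is surjective. The canonical section of $\OO_Y(E)$ is nonzero on each connected
component of $S$, so there is at most one such component. Therefore $\pi(S)$
misses $Z_s$ or $Z'_s$. As $K_X+\Delta\equiv0$, Proposition \ref{local} applies
to $Z$ or to $Z'$.
\end{proof}

To prove Proposition \ref{local}, we work on a projective model whose
singularities are only controlled near $Z$. This is allowed by the following
form of the contraction theorem.

\begin{thm}[Ambro \cite{Ambro}, Fujino \cite{Fujino} Theorem 1.1]\label{AF}
Let $Y$ be a normal projective variety, and let $\Delta_Y$ be an effective
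$\QQ$-divisor such that $K_Y+\Delta_Y$ is $\QQ$-Cartier. Let $R$ be a
$(K_Y+\Delta_Y)$-negative extremal ray of $\NE(Y)$. Assume that $R$ is not
contained in the closed cone generated by the curves lying in the non-lc locus
of $(Y,\Delta_Y)$. Then $R$ is spanned by a curve, and there is a contraction
$Y\to Y'$ that contracts exactly the curves whose class lies in $R$.
\end{thm}

\begin{proof}[$\mathbf{Proof\ of\ Proposition\ \ref{local}}$]~
Let $W=X\setminus Z'_\tau$. It contains $Z$. By (\ref{stable}), it is the locus
where $D_t$ is ample for any rational $t\in(\tau,\tau+\varepsilon)$, so it is
quasi-projective. Lemma \ref{cones} (ii), applied at a point of $Z$, gives
$t>\tau$ such that $Z'_t$ has codimension $\geq2$. Hence $X\setminus W$ has
codimension $\geq2$. Applied at a point of $Z'$, it shows in the same way that
$Z$ has codimension $\geq2$.

Fix a rational number $t_-\in(\tau-\varepsilon,\tau)$. By (\ref{stable}), some
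linear system $|mD_{t_-}|$ has no base point in $W\setminus Z$. Adding to
$\Delta$ a small multiple of one of its members, we may assume that
$\lambda(K_X+\Delta)<0$. The base ideal of this system is a product
$\mathfrak{b}_1\mathfrak{b}_2$, where $\mathfrak{b}_1$ is cosupported in $Z$ and
$\mathfrak{b}_2$ in $X\setminus W$.

Choose a projective model $\pi:Y\to X$ that is an isomorphism over $W$. Blowing
up further and normalizing, we may assume that $\mathfrak{b}_2\OO_Y=\OO_Y(-G)$
is invertible, and that $Y\setminus W$ is the support of an effective Cartier
divisor $G'$. Both $G$ and $G'$ are exceptional. Define $\Delta_Y$ by
$$K_Y+\Delta_Y=\pi^*(K_X+\Delta)+nG',$$
with $n$ so large that $\Delta_Y$ is effective. The non-lc locus of
$(Y,\Delta_Y)$ is disjoint from $Z$.

The divisor $N=\pi^*D_{t_-}-\frac1mG$ satisfies $\pi_*N=D_{t_-}$, and $mN$ is
globally generated outside $Z$. Let $A$ be an ample $\QQ$-divisor on $Y$. By
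Lemma \ref{cones} (i), $\pi_*A$ is ample at the points of $Z$. After rescaling
$A$, we thus have $\pi_*A\equiv D_{t_+}$ with $t_+>\tau$. Set
$$M_t=\frac{t_+-t}{t_+-t_-}\,N+\frac{t-t_-}{t_+-t_-}\,A,
\qquad\text{so that }\pi_*M_t\equiv D_t.$$

We have $\NE(Y)=C_1+C_2$, where $C_1$ is the closed cone generated by the curves
contained in $Z$, and $C_2$ is the closed cone generated by the other curves. As
$N$ is nonnegative on $C_2$, the class $M_\tau$ is positive on
$C_2\setminus\{0\}$. As $\pi$ is an isomorphism near $Z$, every $\QQ$-Cartier
divisor $L$ on $Y$ satisfies
\begin{equation}\label{degree}
L\cdot\gamma=\pi_*L\cdot\pi_*\gamma\qquad\text{for }\gamma\in C_1.
\end{equation}
For rational $t\in(\tau,\tau+\varepsilon)$, the divisor $D_t$ is positive on the
curves of $Z$. So $M_\tau$ is nonnegative on $C_1$, and it is nef. It is not
ample. Otherwise $M_t$ would be ample for some rational $t<\tau$, and $D_t$
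would be ample at the points of $Z$ by Lemma \ref{cones}.

By Kleiman's criterion, the face $R=M_\tau^\perp\cap\NE(Y)$ is nonzero. It lies
in $C_1$ and meets $C_2$ only in $0$. If $0\neq\gamma\in R$, the linear form
$\pi_*\gamma$ on $N^1(X)$ vanishes on $D_\tau$ and is positive on $D_{t_+}$, so
it is a positive multiple of $\lambda$. By (\ref{degree}), it follows that $R$
is a ray and that $K_Y+\Delta_Y$ is negative on it.

Let $\varphi:Y\to Y'$ be the contraction of $R$ given by Theorem \ref{AF}. The
union $\Sigma$ of its positive-dimensional fibers is a nonempty closed subset of
$Z$. Hence $\varphi(W)$ is open in $Y'$, with inverse image $W$. Glue
$\varphi(W)$ and $X\setminus\Sigma$ along $W\setminus\Sigma$. We obtain a normal
integral scheme $X'$ of finite type, and a proper birational morphism
$f:X\to X'$ with exceptional locus $\Sigma$. Since $X$ is complete and $f$ is
proper and surjective, $X'$ is separated and complete. The contraction $f$ is
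small because $\Sigma\subset Z$. It is elementary because the curves it
contracts have classes proportional to $\lambda$.
\end{proof}

\vspace{1em}

We come to Theorem \ref{three}. A classical way to obtain a non-projective
threefold is to let $\PP^1\times\PP^1$ degenerate to a Hirzebruch surface over
two points of a curve, preserving a different ruling each time. There, the
negative sections of the two special fibers can be contracted. We follow the
same pattern in higher dimension, replacing these sections by copies of $\PP^2$
blown up in nine very general points. As in the well-known examples of
non-projective normal surfaces (see \cite{Schroer}), line bundles of infinite
order on an elliptic curve then obstruct the contraction. The curves that
dominate the base need a separate argument: we twist the gluing so that a vector
field moves all of them to a single section.

Let $F$ be either $\PP^2\times\PP^2$, or the flag variety
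$\{\sum u_ix_i=0\}\subset\PP^2\times\PP^2$. The two projections of $F$ are
projective bundles, exchanged by an involution. Each of the two halves of $X$ is
provided by the next proposition.

\begin{prop}\label{half}
Let $o\in F$. There exist a variety $X^0$, a proper morphism $t:X^0\to\Aff^1$
with $t^{-1}(\Gm)=F\times\Gm$, line bundles $h$ and $\xi$ on $X^0$ extending
$\OO_F(1,0)$ and $\OO_F(0,1)$, and a surface $T$ in the fiber $X_0=t^{-1}(0)$,
with the following properties.
\begin{enumerate}[(i)]
\item The scheme $X_0$ is integral. The variety $X^0$ is smooth if
$F=\PP^2\times\PP^2$, and has only ordinary double points if $F$ is the flag
variety.
\item The closure of $\{o\}\times\Gm$ meets $T$.
\item If an irreducible curve $\Gamma\subset X_0$ is not contained in $T$, then
$h\cdot\Gamma$ and $\xi\cdot\Gamma$ are nonnegative and not both zero.
\item An effective divisor of class $ah+b\xi$ with $b>0$ meets every curve of
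$T$. If moreover $a\leq b$, it contains $T$.
\end{enumerate}
\end{prop}

\begin{proof}[$\mathbf{Proof\ of\ Theorem\ \ref{three}}$]~
Let $\SL_2$ act on the first factor of $\PP^2\times\PP^2$ through its
irreducible representation of dimension $3$, and on the second one through the
dual representation. This action preserves $F$. Put
$$n(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad
\mu(t)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.$$
The unipotent group $\{n(c)\}$ has a unique fixed point $o\in F$. This point is
also fixed by $\mu$, and $\lim_{c\to\infty}n(c)y=o$ for every $y\in F$. Denote by
$\partial$ the vector field generating the action of this unipotent group on the
first factor of $F\times\Gm$.

Let $t:X^0\to\Aff^1$ and $T$ be given by Proposition \ref{half}. Let
$t':X^\infty\to\Aff^1$ and $T'$ be given by the same proposition, with the roles
of the two projections of $F$ exchanged. Choose $N$ so large that $t^N\partial$
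extends to a derivation of $\OO_{X^0}$, and $t'^N\partial$ to a derivation of
$\OO_{X^\infty}$. Glue $X^0$ and $X^\infty$ along $F\times\Gm$ by
$$(y',t')=(\mu(t)^{-N}y,\,t^{-1}).$$
The result is a variety $X$ that is proper over $\PP^1$, with integral fibers
and with the required singularities. In particular, it is locally factorial.

Since $\mu(t)^{-N}n(ct^N)\mu(t)^N=n(ct^{-N})$, the fields $t^N\partial$ and
$t'^N\partial$ glue to a vector field $\theta$ on $X$. As $X$ is complete,
$\theta$ integrates to a holomorphic action of $\CC$. On $F\times\Gm\subset X^0$,
it is given by $c\cdot(y,t)=(n(ct^N)y,t)$. The closure $\sigma$ of
$\{o\}\times\Gm$ is a section of $X\to\PP^1$, which meets both $T$ and $T'$ by
(ii).

The group $\Pic(X)$ surjects onto $\Pic(F\times\Gm)=\mathbb{Z}^2$, and the kernel
is generated by the class of a fiber. Intersecting with $\sigma$ and with curves
in a general fiber, we get $\rho(X)=3$ and $\rho(X/\PP^1)=2$. A prime divisor
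$D\subset X$ has a bidegree $(a,b)\in\mathbb{Z}^2$, and its class on $X^0$ is
$ah+b\xi$ because $X_0$ is principal. We have $a,b\geq0$, and $(a,b)=(0,0)$ only
if $D$ is a fiber. By (iv), used for $X^0$ if $a\leq b$ and for $X^\infty$ if
$b\leq a$:
\begin{equation}\label{contains}
\text{every prime divisor that is not a fiber contains $T$ or $T'$.}
\end{equation}
This shows that $X$ is not projective.

Let $f:X\to Y$ be a morphism to a variety that is not finite. We must prove that
$f$ factors through $\PP^1$. Replacing $Y$ by the image of $f$, we may assume
that $Y$ is complete and that $f$ is surjective. We will use three observations.
In the first two, $\Phi\subset X$ is a closed subset that $f$ maps to a point.
The regular functions on an affine neighborhood of this point pull back to
rational functions on $X$ whose poles are disjoint from $\Phi$.

\smallskip
(a) \emph{If every prime divisor disjoint from $\Phi$ is a fiber, then $f$
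factors through $\PP^1$.} Indeed, the above functions are then constant on a
general fiber, so they lie in $\CC(t)$. Thus $f$ factors through a rational map
$\PP^1\dashrightarrow Y$, which is a morphism.

(b) \emph{If every prime divisor disjoint from $\Phi$ has $a=0$, then $f$
contracts the fibers of $\mathrm{pr}_2\times\mathrm{id}:F\times\Gm\to
\PP^2\times\Gm$.} Indeed, a general fiber of this projective bundle then avoids
the poles of the above functions, hence is contracted. By the rigidity lemma, so
are all the fibers.

(c) \emph{Let $\Gamma\subset F$ be an irreducible curve, and let $S$ be the
closure of $\Gamma\times\Gm$ in $X^0$. If $f$ contracts $\Gamma\times\{t_0\}$ for
some $t_0\in\Gm$, then it maps the curve $S\cap X_0$ to a point.} Indeed, by the
rigidity lemma, $f=g\circ t$ on $\Gamma\times\Gm$ for some $g:\Gm\to Y$. The map
$g$ extends to $\Aff^1$, and the equality $f=g\circ t$ then holds on $S$.
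\smallskip

Under the hypothesis of (b), $f$ factors through $\PP^1$. To see this, apply (c)
to a line $\ell\subset F$ through $o$ that lies in a fiber of $\mathrm{pr}_2$. A
prime divisor disjoint from $S\cap X_0$ is disjoint from $\ell\times\{t\}$ for
general $t$, so it has $a=0$. If it were not a fiber, it would contain $T$ by
(iv). This is impossible, as $S\cap X_0$ meets $T$ by (ii). So (a) applies to
$S\cap X_0$. By symmetry, we have proved:

\smallskip
(d) \emph{If the prime divisors disjoint from $\Phi$ all have $a=0$, or all have
$b=0$, then $f$ factors through $\PP^1$.}
\smallskip

Now let $\Gamma$ be an irreducible curve contracted by $f$. Suppose first that
it lies in a fiber. By (c) and by symmetry, we may assume that
$\Gamma\subset X_0$. If $\Gamma\subset T$, the prime divisors disjoint from
$\Gamma$ have $b=0$ by (iv). If $\Gamma\not\subset T$, they satisfy
$a\,(h\cdot\Gamma)+b\,(\xi\cdot\Gamma)=0$, so by (iii) they all have $a=0$ or
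all have $b=0$. In both cases, (d) concludes.

Suppose finally that $\Gamma$ dominates $\PP^1$, and let
$\nu:\tilde\Gamma\to X$ be its normalization. The map
$\Aff^1\times\tilde\Gamma\to X$ given by $(c,p)\mapsto c\cdot\nu(p)$ is
holomorphic and rational, hence is a morphism. By the rigidity lemma,
$f(c\cdot\nu(p))=g(c)$ for some morphism $g:\Aff^1\to Y$, which extends to
$\PP^1$. If $\nu(p)=(y,t)$ lies in $F\times\Gm$, letting $c$ tend to infinity
gives $f(o,t)=g(\infty)$. Hence $f$ contracts $\sigma$. By (\ref{contains}),
every prime divisor that is not a fiber meets $\sigma$, and (a) concludes.
\end{proof}

It remains to construct $X^0$. We write $F$ as the projectivization of a vector
bundle on $\PP^2$, and let this bundle degenerate to a sheaf having a twisted
ideal of nine points as a quotient. The construction is modelled on the
degeneration of the trivial bundle of rank $2$ to an unstable bundle that is
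usually attributed to Peskine; see \cite{Stromme} for such families.

\begin{proof}[$\mathbf{Proof\ of\ Proposition\ \ref{half}}$]~
Let $P=\PP^2$ be the first factor. Then $F=\Proj\Sym\FF$, where $\FF=\OO_P^3$ or
$\FF=T_P(-1)$, and the tautological line bundle is $\OO_F(0,1)$. The bundle
$\FF$ is globally generated, of rank $r=3$ or $r=2$. Below, $e_3$ is to be
omitted when $r=2$.

Choose a smooth plane cubic, with a flex as origin, and nine points
$p_1,\dots,p_9$ on it that are distinct from $\mathrm{pr}_1(o)$ and linearly
independent over $\mathbb{Z}$ for the group law. Let $\II\subset\OO_P$ be their
ideal. Let $T$ be the blow-up of $P$ at these points, $E$ the sum of the
exceptional curves, and $C\sim3h-E$ the strict transform of the cubic. Then
$C^2=0$, so $C$ is nef. By the choice of the points, the restriction map
$\Pic(T)\to\Pic(C)$ is injective.

Fix $k\geq1$ such that $\II\otimes\FF(k)$ is globally generated and
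$H^1(P,\FF(k))=0$. Let $s$ be a general section of $\II\otimes\FF(k)$. Its zero
scheme $W\subset P$ is finite and reduced, and $W=\{p_1,\dots,p_9\}$ if $r=3$.
Viewed as a section of $\OO_F(k,1)$, it does not vanish at $o$.

Let $\Qs$ be the cokernel of $s:\OO_P(-k)\to\FF$. In local computations, we
trivialize $\OO_P(k)$. Near $p\in W$, there are local parameters $u,v$ and a
basis $(e_i)$ of $\FF$ such that $s=ue_1+ve_2$. Then
$$\Qs=\mathfrak{m}_p\,y\oplus\OO e_3\ \subset\ \Qs^{\vee\vee}=\OO y\oplus\OO e_3,
\qquad\text{where }y=e_1/v=-e_2/u.$$
So $\Qs^{\vee\vee}/\Qs$ has length $1$ at each point of $W$. Since
$H^1(P,\FF(k))=H^2(P,\OO_P)=0$, we have $H^1(P,\Qs(k))=0$. There is therefore a
section $\eta\in H^0(P,\Qs^{\vee\vee}(k))$ whose image in
$(\Qs^{\vee\vee}/\Qs)(k)$ is nonzero exactly at $p_1,\dots,p_9$.

We still write $\FF$ for its pull-back to $P\times\Aff^1$. We define a coherent
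sheaf $\EE$ with $\FF\subset\EE\subset t^{-2}\FF$ by describing it near each
point $(p,0)$.

\smallskip
(1) Suppose that $p\notin W$. Lift $\eta$ locally to a section $\tilde\eta$ of
$\FF$, and let $\EE$ be generated by $\FF$ and
$$z=(s+t\tilde\eta)/t^2.$$
This sheaf contains $s/t=tz-\tilde\eta$, so it does not depend on the lift. If
$(s,e_2,\dots,e_r)$ is a basis of $\FF$ near $p$, then $(z,e_2,\dots,e_r)$ is a
basis of $\EE$ near $(p,0)$.

(2) Suppose that $p$ is one of the $p_i$. Then $\eta=cy+ge_3$, where $c$ is a
unit. Replacing $e_1$ by $e_1+(g/c)ve_3$ and $e_2$ by $e_2-(g/c)ue_3$ preserves
the expression of $s$, and reduces us to the case $\eta=cy$. Let $\EE$ be
generated by $e_3$ and
$$w_1=(vs+cte_1)/t^2,\qquad w_2=(us-cte_2)/t^2.$$
We have the identities
$$cs/t=uw_1-vw_2,\qquad ce_1=tw_1-vs/t,\qquad ce_2=us/t-tw_2.$$
They show that $\EE$ contains $\FF$, so that it is free on these $r$ generators.
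They also show that it agrees with the sheaf defined in (1). Indeed, where
$v\neq0$, the lift $\tilde\eta=ce_1/v$ gives $z=w_1/v$, and the first identity
expresses $w_2$ in terms of $w_1$ and $s/t$. The case $u\neq0$ is symmetric.

(3) Suppose that $p$ is another point of $W$, so that $r=2$. Then $\eta$ lifts
near $p$ to a section $\tilde\eta$ of $\FF$, and we define $z$ and $\EE$ as in
(1). Write $s+t\tilde\eta=u'e_1+v'e_2$. The functions $u',v',t$ are local
parameters at $(p,0)$, and the relations among the generators $e_1,e_2,z$ of
$\EE$ are generated by $u'e_1+v'e_2=t^2z$.
\smallskip

Let $X^0=\Proj\Sym\EE$. Let $\xi$ be its tautological line bundle, and let $h$
be the pull-back of $\OO_P(1)$. Away from the points of type (3), $X^0$ is a
$\PP^{r-1}$-bundle over $P\times\Aff^1$. Over a neighborhood of such a point, it
is the hypersurface
$$u'x_1+v'x_2=t^2x_3$$
in a trivial $\PP^2$-bundle. Its only singularity is the ordinary double point
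$u'=v'=t=x_1=x_2=0$, and its fiber over $t=0$ is integral. This proves (i).

Multiplication by $t^2$ followed by reduction modulo $t$ maps $\EE$ to
$\FF|_{t=0}$. It sends $z$ to $s$, $w_1$ to $vs$, $w_2$ to $us$, and $\FF$ to
$0$. Its image is thus isomorphic to $\II(-k)$. The surjection $\EE\to\II(-k)$
embeds $T=\Proj\Sym\II$ in $X_0$, and
\begin{equation}\label{restriction}
\xi|_T=-kh-E.
\end{equation}
The kernel of this surjection on the fibers at $(p,0)$ is spanned by
$e_2,\dots,e_r$ in case (1), by $e_3$ in case (2), and by $e_1,e_2$ in case (3).
All these vectors come from $\FF$. Hence the global sections of $\FF$ generate
$\xi$ outside $T$. As $h$ is globally generated and $\xi$ is ample over
$P\times\Aff^1$, this proves (iii).

The point $o$ is a linear form on the fiber of $\FF$ at a point of type (1), and
it is nonzero on $s$. Its value on $z$ has a pole at $t=0$, whereas its values
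on $e_2,\dots,e_r$ do not. So the limit of $(o,t)$ as $t\to0$ is the linear form
vanishing on $e_2,\dots,e_r$, which is a point of $T$. This proves (ii).

Finally, let $D$ be an effective divisor of class $ah+b\xi$ with $b>0$. If it
contains $T$, there is nothing to prove. Otherwise $D|_T$ is effective, and
(\ref{restriction}) gives
$$D|_T\sim bC+\bigl(a-(k+3)b\bigr)h.$$
Intersecting with the nef curve $C$, we get $a\geq(k+3)b>b$. The class of $D|_T$
is nonzero, hence so is its restriction to $C$, and $D$ meets $C$. For the same
reason, any irreducible curve $\Gamma\neq C$ of $T$ meets $C$, so that
$D\cdot\Gamma\geq b\,(C\cdot\Gamma)>0$. This proves (iv).
\end{proof}

\end{document}
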